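\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\boldsymbol\phi}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Singularity formation for the five-dimensional Skyrme model without symmetry}
\author{Claude}
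\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
McNulty proved that an open set of co-rotational data for the $(5+1)$-dimensional Skyrme model blows up with the explicit self-similar profile of the strong field model. We remove the symmetry assumption. The equations then form a quasilinear system with three characteristic cones, and the blowup turns out to be unstable. Apart from the symmetries, the linearization has exactly one unstable eigenvalue. It lies in $(0,\frac2{73})$, and its ten eigenfunctions twist the spheres around the singularity against each other. We prove that the blowup is nonlinearly stable of codimension exactly ten. Consequently, it is stable among maps equivariant under a group $G\subset O(5)$ if and only if no nonzero skew-symmetric matrix commutes with $G$.
\end{abstract}
\maketitle

\section{Introduction}
For a map $\Psi:\R^{1+5}\to\mathbb S^5$, let $\sigma_1$ and $\sigma_2$ be the first two elementary symmetric functions of the pulled-back round metric, taken with respect to the Minkowski metric $\diag(-1,1,\dots,1)$. We study critical points of
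\begin{equation}\label{action}
\mc S[\Psi]=\frac12\int_{\R^{1+5}}(\alpha\sigma_1+\sigma_2).
\end{equation}
The \emph{Skyrme model} is the case $\alpha=1$. Skyrme \cite{S61} introduced the quartic term in three space dimensions, where it prevents the collapse of co-rotational maps $\Psi=(\sin\psi(t,|x|)\,x/|x|,\cos\psi(t,|x|))$. In five dimensions it does not: McNulty \cite{M24} constructed co-rotational solutions which blow up at the self-similar rate, and proved that they are stable under co-rotational perturbations. Here we determine their stability under arbitrary perturbations.

\subsection{The strong field limit}
Rescaling spacetime by a factor $\eps$ replaces $\alpha$ by $\eps^2\alpha$. Small scales are therefore governed by the \emph{strong field model} $\alpha=0$. We represent $\Psi$ by its stereographic projection $\phi:\R^{1+5}\to\R^5$ from the south pole. The self-similar strong field solution of Chen, McNulty and Sch\"orkhuber \cite{CMS23} then reads
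\[
\phi(t,x)=\Phi\Big(\frac{x}{T-t}\Big),\qquad \Phi(y)=\frac{2y}{\sqrt{5-|y|^2}}.
\]
Boosts about the singular point and rotations of $\mathbb S^5$ turn $\Phi$ into a family of profiles $\Phi_\Theta$, where $\Theta\in\R^5\times\so(6)$ is small. With $\Lambda=y\cdot\nabla$, we write $\mb\Phi_\Theta=(\Phi_\Theta,\Lambda\Phi_\Theta)$ and $\mb\Phi=\mb\Phi_0$.

\subsection{The main result}
We consider the Skyrme model with data
\begin{equation}\label{data}
(\phi,\eps\partial_t\phi)(0,\eps y)=\mb\Phi(y)+\mb f(y)+(0,A\Phi(y)),\qquad |y|<2.
\end{equation}
The perturbation $\mb f$ is arbitrary, and $A\in\so(5)$ is a rigid angular velocity. The backward light cone with vertex $(\eps T,\eps X)$ is parametrized by the similarity coordinates $\tau\ge0$, $|y|\le1$ through
\[
t=\eps T(1-e^{-\tau}),\qquad x=\eps(X+Te^{-\tau}y).
\]
We set $\bphi(\tau)(y)=\big(\phi,(\eps T-t)\partial_t\phi\big)(t,x)$.

\begin{theorem}\label{main}
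For every sufficiently large integer $m$ there are $\delta_0,\delta_1,\delta_*,C,\omega>0$ with the following property. Let $\eps>0$ and $\mb f\in H^{m+1}\times H^m(\B_2;\R^5)$ satisfy $\|\mb f\|+\eps^2\le\delta_0$. Among all $(A,T,X)\in\so(5)\times\R\times\R^5$ with $|A|+|T-1|+|X|\le\delta_1$, there is exactly one for which the data \eqref{data} have a $C^2$ solution in the backward light cone of $(\eps T,\eps X)$ with
\begin{equation}\label{trapped}
\|\bphi(\tau)-\mb\Phi\|_{L^\infty(\B)}<\delta_*\qquad\text{for all }\tau\ge0 .
\end{equation}
This triple depends Lipschitz continuously on $(\mb f,\eps)$. The solution is unique, and there is a $\Theta$ such that
\begin{equation}\label{decay}
|A|+|T-1|+|X|+|\Theta|+\sup_{\tau\ge0}e^{\omega\tau}\|\bphi(\tau)-\mb\Phi_\Theta\|_{H^{m+1}\times H^m(\B)}\le C(\|\mb f\|+\eps^2).
\end{equation}
In particular, $|\nabla\phi(t,\eps X)|\simeq(\eps T-t)^{-1}$. For each of the other triples, the solution exists up to a finite $\tau$ at which the distance in \eqref{trapped} reaches $\delta_*$.
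\end{theorem}

Thus the data whose solutions stay near the profile form a Lipschitz graph of codimension $\dim\so(5)=10$, and all of these solutions blow up. Denote the distinguished angular velocity by $A(\mb f,\eps)$. For a subgroup $G\subset O(5)$, call $\mb f$ \emph{$G$-equivariant} if $\mb f(Ry)=R\mb f(y)$ for all $R\in G$. The next statement says exactly how much symmetry is needed for stability.

\begin{corollary}\label{cor}
If no nonzero element of $\so(5)$ commutes with $G$, then $A(\mb f,\eps)=0$ for all $G$-equivariant $\mb f$, so the blowup is stable among $G$-equivariant maps. For every other $G$, there are arbitrarily small smooth $G$-equivariant $\mb f$ with $A(\mb f,\eps)\neq0$.
\end{corollary}

The number ten comes from the linearization of the strong field model at $\Phi$. A \emph{mode with exponent $\lambda$} is a nonzero $\varphi\in C^2(\overline\B;\mathbb C^5)$ such that $e^{\lambda\tau}\varphi(y)$ solves the linearized equation. A \emph{Jordan chain} is a solution $e^{\lambda\tau}(\tau\varphi+\tilde\varphi)$, where $\varphi$ is a mode and $\tilde\varphi\in C^2(\overline\B;\mathbb C^5)$.

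\begin{theorem}\label{modes}
There is a $\lambda_*\in(0,\frac2{73})$ such that the exponents with $\Re\lambda\ge0$ are exactly $1$, $0$ and $\lambda_*$. The modes for $1$ are generated by the $6$ translations, and those for $0$ by the $20$ parameters $\Theta$. The modes for $\lambda_*$ are $\xi_*(|y|)A\Phi(y)$, where $A$ is skew-symmetric and $\xi_*$ is a fixed positive function. None of these modes belongs to a Jordan chain.
\end{theorem}

\begin{remark}[Examples]
The case $G=O(5)$ of Corollary \ref{cor} is the theorem of \cite{M24}, at higher regularity. Stability also holds for $G=O(4)$, and for finite groups such as the coordinate reflections or the coordinate permutations. It fails for $G=O(3)$ acting on three coordinates, and for $G=\{\pm1\}$.
\end{remark}

\begin{remark}[Scope]
Like the result of \cite{M24}, Theorem \ref{main} concerns five dimensions and a backward light cone. We do not compute the least admissible $m$, and we do not follow the solutions which leave the neighborhood \eqref{trapped}.
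\end{remark}

\subsection{Discussion of related results}
In three dimensions, co-rotational solutions are globally regular by Li \cite{L21}, and they scatter to Skyrmions by Jeong \cite{J26}. In five dimensions, a self-similar strong field solution was first obtained in \cite{M20}. The closed form and its co-rotational stability are due to \cite{CMS23}. The passage to the full model, by treating $\sigma_1$ as a decaying forcing, is due to \cite{M24}, and we use the same idea. Outside symmetry the Skyrme system can lose hyperbolicity, see Crutchfield and Bell \cite{CB94} and Wong \cite{W11}. We will see that this does not happen in the backward light cone.

The closest results without symmetry concern wave maps. Weissenbacher, Koch and Donninger \cite{WKD25} and Donninger and Moscatelli \cite{DM26a} proved mode stability of the explicit self-similar wave map. Nonlinear stability followed in \cite{DM26b}. That problem is semilinear, and its mode equations decouple into scalar ones. Theorem \ref{main} shows that the analogous stability statement for the Skyrme model is false.

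\subsection{Outline of the proof}
The reduction to a semilinear equation in \cite{M24} is not available without symmetry. In Section \ref{sec:first} we factor the characteristic polynomial and find one escape function for all three cones. This yields an energy estimate which is dissipative up to a compact term. For high-regularity estimates of this kind in semilinear problems, see \cite{MRRS22,DM26b}.

Section \ref{sec:spec} proves Theorem \ref{modes}. The mode equations are coupled systems with two speeds. We continue their solutions along a complex loop which starts and ends at the center and encircles the light cone. On this loop a mode solves a Dirichlet problem, and an energy identity treats all frequencies at once. Related contours are used to normalize quasinormal modes \cite{L86}. Where symmetry modes are present, we first remove them by Darboux transformations \cite{MS91}. The twisting modes need a separate argument. Section \ref{sec:nonlin} is a quasilinear version of the Lyapunov--Perron scheme of \cite{CMS23,M24}.

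\subsection{Notation and conventions}
We write $\B_R$ for the ball of radius $R$ in $\R^5$, $\B=\B_1$ and $\rho=|y|$. Throughout,
\[
b=\frac5{5-\rho^2},\qquad q=(1-\rho^2)b^2 .
\]
The norms in Theorem \ref{main} are chosen $O(5)$-invariant. On the torus $\mathbb T=(\R/4\mathbb Z)^5$ we use $\mc H^j=H^{j+1}\times H^j(\mathbb T;\R^5)$ with norm $\|\cdot\|_j$, complexified when we discuss spectra. Decimals denote exact rational numbers.

\section{First-order formulation}\label{sec:first}
\subsection{The principal symbol}
The Euler--Lagrange equations of \eqref{action} have the principal part $\ms M\partial_t^2-2\ms B^i\partial_i\partial_t-\ms A^{il}\partial_i\partial_l$, with symmetric matrices depending smoothly on $(\phi,\partial\phi,\alpha)$. Let $e^a$ be the components of $d\Psi$ in an orthonormal frame. Put $B^{ab}=\langle e^a,e^b\rangle$ and $e(\xi)^a=\langle e^a,\xi\rangle$. Since $\sigma_2=\sum_{a<b}\langle e^a\wedge e^b,e^a\wedge e^b\rangle$, the principal symbol is a positive multiple of
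\begin{equation}\label{symbol}
\mc A(\xi)=\langle\xi,\xi\rangle(\alpha+\tr B-B)-|e(\xi)|^2+e(\xi)e(\xi)^T.
\end{equation}
Take $\alpha=0$, the profile $\Phi$, the point $y=(\rho,0,0,0,0)$, and $\xi=\eta\cdot dx-\nu\,dt$. Up to a common positive factor in $\mc A$, we have $B=\diag(q,1,1,1,1)$ and $e(\xi)=\diag(b,1,1,1,1)(\eta+\nu y)$. In terms of the frequency $\sigma=\nu+y\cdot\eta$ dual to $\tau$, this gives
\begin{equation}\label{det}
\det\mc A=4(|\eta|^2-\nu^2)F_{3/4}F_1^3,\qquad F_\theta=3(|\eta|^2-\nu^2)-b^2\sigma^2-\theta a|y\wedge\eta|^2,
\end{equation}
where $a=(15+\rho^2)/(5-\rho^2)^2$.

\begin{lemma}\label{escape}
There is an $R_2\in(1,\frac32)$ such that the following holds for $|y|\le R_2$ and $|\eta|=1$. The matrices $\tr B-B$, $\ms M$ and $\ms A(\eta)=\ms A^{il}\eta_i\eta_l$ are positive definite. Each factor in \eqref{det} has two simple real roots $\sigma(y,\eta)$, and $Y\sigma>0$ for $Y=\eta\cdot\partial_y+\frac13y\cdot\partial_\eta$.
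\end{lemma}
\begin{proof}
By continuity we may assume $\rho\le1$, so that $b\le\frac54$ and $a\le1$. The first claim follows from \eqref{symbol} and $\tr B-B\ge3>b^2$. Put $s=y\cdot\eta$. If $|\nu|\le\frac14$, then
\[
F_\theta\ge\tfrac{45}{16}-\tfrac{25}{16}(|s|+\tfrac14)^2-(1-s^2)>0 .
\]
So $F_\theta$ has one root with $\nu>\frac14$ and one with $\nu<-\frac14$. At either root, $3\nu+b^2\sigma=-\frac12\partial_\sigma F_\theta$ has the sign of $\nu$. Since $Y(y\wedge\eta)=0$, differentiating $F_\theta=0$ gives
\[
(3\nu+b^2\sigma)Y\sigma=\nu(3+\rho^2)+s(1-g),\qquad g=\sigma^2\partial_{\rho^2}b^2+\theta|y\wedge\eta|^2\partial_{\rho^2}a .
\]
The logarithmic derivatives of $b^2$ and $a$ in $\rho^2$ lie in $[0,\frac9{16}]$, so $0\le g\le\frac{27}{16}$. Hence $|s(1-g)|\le\rho\le\frac14(3+\rho^2)$, and $Y\sigma>0$. On the light cone, $Y\sigma=1+\frac13(\rho^2\pm s)>0$.
\end{proof}

By \eqref{symbol}, $\mc A(\xi)$ is negative definite for all timelike $\xi$ as long as $\tr B-B>0$. Near the profile the system is therefore regularly hyperbolic, with speeds at most that of light. The domain of dependence theorem (\cite[Chapter 5]{C00}, see also \cite{W11}) applies. It shows that a solution near the profile is the only $C^2$ solution in the backward light cone with its data on the base. The same holds for the linearized equation.

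\subsection{Formulation as an abstract initial value problem}
In similarity coordinates the Skyrme model reads $\partial_\tau\bphi=\mc F(\bphi,\alpha)$, where $\alpha=\eps^2T^2e^{-2\tau}$ and
\[
\mc F(\bphi,\alpha)=\begin{pmatrix}\phi_2-\Lambda\phi_1\\ \ms M^{-1}(\ms A^{il}\partial_i\partial_l\phi_1+2\ms B^i\partial_i\phi_2)-\Lambda\phi_2+\ms F\end{pmatrix}.
\]
The coefficients and $\ms F$ are smooth in $(\phi_1,\nabla\phi_1,\phi_2,\alpha)$, and $\mc F(\mb\Phi_\Theta,0)=0$.

To avoid a boundary we extend the problem to $\mathbb T$. Fix $1<R_0<R_1<R_2$ and smooth radial cutoffs $\chi_0,\chi_1\ge0$. We require $\chi_0=1$ on $\B_{R_1}$, $\operatorname{supp}\chi_0\subset\B_{R_2}$, $\chi_1=0$ on $\B_{R_0}$, and $\chi_1=1$ outside $\B_{R_1}$. For a large constant $K$, consider
\begin{equation}\label{ivp}
\partial_\tau\mb u=\chi_0\mc F(\mb\Phi_\Theta+\mb u,\alpha)-K\chi_1\mb u=\mb L\mb u+\mb Q(\mb u)\mb u+\mb F(\mb u).
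\end{equation}
Here $\mb L$ is the linearization at $\mb u=0$, $\Theta=0$, $\alpha=0$. The operator $\mb Q(\mb u)$ is the change in the principal part, and $\mb F$ collects the remaining terms. For any solution, $\bphi=\mb\Phi_\Theta+\mb u$ solves the Skyrme model on $\B$.

Suppose that $\|\mb u\|_m,\|\mb u'\|_m,|\Theta|,\alpha\lesssim\delta$ with $\delta$ small. Moser's inequalities give
\begin{equation}\label{moser}
\begin{gathered}
\|\mb Q(\mb u)\mb v\|_{j}\lesssim\delta\|\mb v\|_{j+1}\quad(m-2\le j\le m),\qquad \|\mb F(\mb u)\|_m\lesssim\delta\|\mb u\|_m+\alpha,\\
\|(\mb Q(\mb u)-\mb Q(\mb u'))\mb v\|_{m-1}+\|\mb F(\mb u)-\mb F(\mb u')\|_{m-1}\lesssim(\|\mb v\|_m+\delta)\|\mb u-\mb u'\|_{m-1}.
\end{gathered}
\end{equation}
Both $\mb Q$ and $\mb F$ are Lipschitz in $(\Theta,\alpha)$. In the variables $(\langle D\rangle u_1,u_2)$ the system is symmetrizable hyperbolic, with symmetrizer $\diag(\ms A(\eta/|\eta|),\ms M)$. We use the standard existence theory for such systems \cite{HKM77}, \cite[Chapter 5]{T91}. Thus the linear equations below are well posed, and \eqref{ivp} has local solutions in $\mc H^m$ which continue as long as they stay small.

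\subsection{The energy estimate}
\begin{proposition}\label{energy}
Let $m$ and then $K$ be large, and let $\delta$ be small. Suppose that $\|\mb u\|_m+\|\partial_\tau\mb u\|_{m-1}+|\Theta|+\eps^2\lesssim\delta$. For $j\in\{m-1,m\}$, solutions of $\partial_\tau\mb v=\mb L\mb v+\mb Q(\mb u)\mb v+\mb g$ satisfy
\[
\|\mb v(\tau)\|_j\lesssim e^{-\tau}\|\mb v(0)\|_j+\int_0^\tau e^{-(\tau-s)}\big(\|\mb v(s)\|_{j-1}+\|\mb g(s)\|_j\big)ds .
\]
For $m-2\le j\le m+1$, the semigroup $\mb S(\tau)$ generated by $\mb L$ on $\mc H^j$ has essential growth bound at most $-1$.
\end{proposition}
\begin{proof}
Extend $\ms A^{il}$ and $\ms M$ to $\mathbb T$ by convex interpolation with $\delta^{il}I$ and $I$ outside $\operatorname{supp}\chi_0$. Let $\psi\in C^\infty(\mathbb T)$ equal $|y|^2/6$ on $\B_{R_2}$, and extend $Y$ as $|\eta|^{-2}\eta\cdot\partial_y+\nabla\psi\cdot\partial_\eta$. Put $W=e^{-j\psi}\langle D\rangle^j\mb v$ and $V=(\langle D\rangle W_1,W_2)$.

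First let $\mb Q=0$ and $\mb g=0$. The pseudodifferential calculus gives
\[
\partial_\tau V=\big(-i\operatorname{Op}(H)-j\operatorname{Op}(YH)-K\chi_1+P_0+P_{-1}\big)V .
\]
The operator $P_0$ has order $0$ and is independent of $j$ and $K$, while $P_{-1}$ has order $-1$. The symbol $H$ is homogeneous of degree one, and $SH$ is Hermitian for $S=\diag(\ms A(\eta/|\eta|),\ms M)$. For $|y|\le R_1$, the eigenvalues of $H$ are the roots $\sigma$ of Lemma \ref{escape}.

We claim that there is a smooth Hermitian symbol $r$, homogeneous of degree $-1$, with
\[
Z:=S(YH)+(YH)^*S+i(rH-H^*r)\ge c_0>0\qquad\text{for }|y|\le R_1 .
\]
The condition is open and convex in $r$. By a partition of unity it suffices to find $r$ at one point. Let $\tilde H=S^{1/2}HS^{-1/2}$. The matrix $S^{1/2}(YH)S^{-1/2}$ differs from $Y\tilde H$ by a commutator with $\tilde H$. Hence both have the same compressions to the eigenspaces of $\tilde H$. By first-order perturbation theory, the eigenvalues of these compressions are the numbers $Y\sigma>0$. Every Hermitian matrix with vanishing compressions has the form $i[\tilde r,\tilde H]$ with $\tilde r$ Hermitian. So $r$ can be chosen to cancel the off-diagonal blocks, which proves the claim.

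For $K\gg m$ it follows that $jZ+2K\chi_1S\ge c_0j$ on all of $\mathbb T$. Define
\[
E=\int_{\mathbb T}\big(\ms A^{il}\partial_iW_1\cdot\partial_lW_1+\ms MW_2\cdot W_2\big)+j\Re(\operatorname{Op}(r)V|V)+C_j\|\mb v\|_{j-1}^2 .
\]
For large $C_j$, G\aa rding's inequality gives $E\simeq\|\mb v\|_j^2$ and
\[
\partial_\tau E\le(C_0-\tfrac12c_0j)\|V\|_{L^2}^2+C_{j,K}\|\mb v\|_j\|\mb v\|_{j-1},
\]
with $C_0$ independent of $j$ and $K$. For large $m$, the right side is at most $-3E+C\|\mb v\|_j\|\mb v\|_{j-1}$. Thus $\mb L+1$ is dissipative up to a compact operator. This proves the last assertion \cite[Section IV.2]{EN00}.

In the general case, evaluate $\ms A^{il}$ and $\ms M$ in $E$ at $\mb\Phi_\Theta+\mb u$ and $\alpha$, and keep $r$. The terms of highest order still cancel after integration by parts. The new terms involve first derivatives of the change in the coefficients, its commutator with $e^{-j\psi}\langle D\rangle^j$, or $\mb Q(\mb u)$ paired through an operator of negative order. By the Kato--Ponce estimate \cite[Section 3.6]{T91} they are $O(\delta\|\mb v\|_j^2)$. Hence $\partial_\tau E\le-2E+C\sqrt E(\|\mb v\|_{j-1}+\|\mb g\|_j)$, and the estimate follows.
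\end{proof}

\section{Spectral analysis}\label{sec:spec}
\subsection{Separation of variables}
Let $\rho=\tanh h$ and $\tilde\tau=\tau+\log\cosh h$. In this section a prime means $\partial_h$. Put
\[
z=\sinh^2h,\qquad c=\coth h,\qquad \z=\frac5{5+4z},\qquad w=\frac{\z}{2-\z},\qquad p=\frac{4\z}{5-\z}=1-\rho^2 .
\]
The center is $\z=1$ and the light cone is $\z=0$. The function $w$ is the cosine of the polar angle of the profile. We have
\[
b=\tfrac14(5-\z),\qquad q=b\z,\qquad zc^2p=1,\qquad c'=-c^2p,\qquad g'=-2cg(1-g)\ \text{ for }g=\z,w,p .
\]

The strong field action is a multiple of $\int e^{-2\tilde\tau}z^2\sigma_2$, with $\sigma_2$ now computed in the metric $-d\tilde\tau^2+dh^2+z\,g_{\mathbb S^4}$. For $\Psi=(\sqrt{1-W^2}\,\Omega,W)$ with $\Omega\in\mathbb S^4$,
\[
\sigma_2=|dW|^2|d\Omega|^2-|\langle dW,d\Omega\rangle|^2+(1-W^2)^2\sigma_2(\Omega).
\]
Let $W=w+\chi$ and $\Omega=\exp\Xi$, where $\Xi$ is tangent to $\mathbb S^4$. Write $\nabla$ for the derivative on $\mathbb S^4$, $|\partial\Xi|^2=|\Xi'|^2-|\Xi_{\tilde\tau}|^2$, and $J=|\nabla\Xi|^2-3|\Xi|^2$. To second order, and up to quadratic divergences on $\mathbb S^4$,
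\begin{gather*}
|d\Omega|^2=|\partial\Xi|^2+z^{-1}(4+2\dv\Xi+J),\\
\sigma_2(\Omega)=3z^{-1}|\partial\Xi|^2+z^{-2}\big(6+6\dv\Xi+2J+(\dv\Xi)^2\big).
\end{gather*}
With $P=(1-w^2)^2$, the quadratic part of $z^2\sigma_2$ is therefore
\begin{multline*}
z\big[4|\partial\chi|^2+3P|\partial\Xi|^2-qP|\Xi_{\tilde\tau}|^2+w'(4\chi'\dv\Xi-2\Xi'\cdot\nabla\chi)\big]\\
+3|\nabla\chi|^2+3P_{ww}\chi^2+6P_w\chi\dv\Xi+P\big[(2+q)J+(\dv\Xi)^2\big].
\end{multline*}
We take the time dependence $e^{\lambda\tilde\tau}$ and expand in spherical harmonics of degree $\ell$. Set
\[
k=\ell(\ell+3),\quad\varkappa=\sqrt{k/48},\quad\mu=\lambda-1,\quad E=\mu^2-1,\quad n=1+q/3,\quad\varrho=\sqrt z\,(1-w^2).
\]

A \emph{poloidal} perturbation is $(\chi(h)Y_\ell,\xi(h)\nabla Y_\ell)$, and for it $J$ integrates to $k(k-6)\xi^2$. The pair $f=(2\sqrt z\chi,\sqrt{3k}\,\varrho\,\xi)$ solves the Euler--Lagrange equations of
\begin{equation}\label{pol}
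f'\cdot f'-2\varkappa c\z(f_1f_2'-f_2f_1')+f\cdot f+E(f_1^2+nf_2^2)+z^{-1}Vf\cdot f,
\end{equation}
where $V$ is symmetric and
\begin{gather*}
V_{11}=\tfrac34(k-4)+9w^2,\qquad V_{12}=\varkappa w(15+2q)=\varkappa(18w+\z-2q),\\
V_{22}=V_0+k-4+\tfrac13(k-6)q,\qquad V_0=6w^2-2q(1-w^2)=9w^2-w-2\z .
\end{gather*}
A \emph{toroidal} perturbation has $\chi=0$, and $\Xi$ is $\xi(h)$ times a divergence-free harmonic of degree $\ell\ge1$. Then $J$ integrates to $(k-4)\xi^2$, and $f=\varrho\,\xi$ solves
\begin{equation}\label{tor}
-f''+(1+En)f+z^{-1}\big(V_0+\tfrac13(k-4)(2+q)\big)f=0 .
\end{equation}

Consider a mode with $\Re\lambda\ge0$. Each of its harmonic components satisfies $f=O(h^2)$ at the center. The function $u=\z^{-\mu/2}f$ is $C^2$ at $\z=0$. It solves a system $\z u_{\z\z}+(\lambda+O(\z))u_\z+O(1)u=0$ with analytic coefficients, whose indicial roots are $0$ and $1-\lambda$. So $u$ is analytic at $\z=0$. The only other singular point with $|\z|<2$ is the regular singular point $\z=1$.

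For $\ell=0$ we use the co-rotational result \cite[Section 3]{CMS23}, restated in \cite[Proposition 2.1]{M24}. It says that the only spectral point with $\Re\lambda\ge0$ is the algebraically simple eigenvalue $1$, which comes from time translation. Theorem \ref{modes} thus follows from Propositions \ref{twist}, \ref{high} and \ref{dipole} below.

\subsection{The twisting modes}
The toroidal harmonics with $\ell=1$ are the Killing fields of $\mathbb S^4$. They give the perturbations $e^{\lambda\tau}\xi(\rho)A\Phi(y)$, for which $f=\varrho\,p^{\lambda/2}\xi$. Equation \eqref{tor} becomes
\begin{equation}\label{twisteq}
3p^{1-\lambda}\partial_\rho\big(p^\lambda P\rho^2\partial_\rho\xi\big)=\lambda P\rho^2S_\lambda\,\xi,\qquad S_\lambda=3+3\lambda+12wb+(\lambda-2)b^2 .
\end{equation}
The instability is caused by the sign of $S_0(1)=3-\frac{25}8$.

\begin{proposition}\label{twist}
The exponents of \eqref{twisteq} with $\Re\lambda\ge0$ are $0$, with $\xi=1$, and one number $\lambda_*\in(0,\frac2{73})$, with $\xi_*>0$. Neither has a Jordan chain.
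\end{proposition}
\begin{proof}
For $\lambda=0$ the regular solution is constant. A Jordan chain would satisfy $3p\,\partial_\rho(P\rho^2\partial_\rho\tilde\xi)=P\rho^2S_0$, which fails at $\rho=1$.

\emph{Step 1: a positivity property.} Consider a mode with $\lambda\ne0$. Put $N=\sqrt n$, $B=N'/(2N)$ and $g=f'+(\mu N+B)f$. Then
\[
g'=(\mu N+B)g+\tilde Vf,\qquad\tilde V=V_0/z-q/3+B'-B^2=V_0/z-c^2\z^2\beta_1 ,
\]
and $B=-c\beta_0$, where
\begin{gather*}
0\le\beta_0=\frac{\z(1-\z)(5-2\z)}{24n}\le\tfrac3{32}(1-\z),\\
0\le\beta_1=(1-\z)\Big[\frac{845-530\z+77\z^2}{144n(5-\z)}+\frac{5(1-\z)(5-2\z)^2}{576n^2}\Big]\le\tfrac75(1-\z).
\end{gather*}
Since $\tilde V=O(\z^2)$ and $\lambda\neq0$, comparing Taylor coefficients gives $g=O(\z^{2+\Re\mu/2})$. Let $\kappa=\frac52cw\z$. The function $\mc Q=|g|^2/\kappa-\kappa|f|^2$ then vanishes at $h=0$ and $h=\infty$. As $\Re\mu\ge-1$,
\begin{equation}\label{Qprime}
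\mc Q'+\tfrac{12}5N\Re g\bar f\ge c^2w\z\Big[(a_0-5\theta)\Big(\frac{|g|^2}{\kappa^2}+|f|^2\Big)+2(a_1+3\theta)\Re\frac{g\bar f}\kappa\Big].
\end{equation}
Here $\theta=N/c$ and
\[
a_0=10-5\z-5w+\tfrac52p-5\beta_0,\qquad a_1=-4+\tfrac{25}4\z-\tfrac12w-2p-(2-\z)\beta_1 .
\]
We have $w\le p\le\z$ and $\theta^2\le(1-\z)(1+\frac23\z)$. Therefore
\[
a_0+a_1\ge\tfrac94>2\theta,\qquad a_0-a_1\ge\tfrac{11}4+10(1-\z)\ge\sqrt{110(1-\z)}>8\theta .
\]
So the right side of \eqref{Qprime} is positive definite, and
\begin{equation}\label{sign}
\int_0^\infty N\Re g\bar f\,dh>0 .
\end{equation}
Since $(\operatorname{Im}g\bar f)'=2(\operatorname{Im}\mu)N\Re g\bar f$, it follows that $\lambda$ is real.

\emph{Step 2: counting.} For $\lambda\ge0$, let $\xi_\lambda$ be the solution of \eqref{twisteq} which is analytic at $\rho=1$ and has $\xi_\lambda(1)=1$, $\partial_\rho\xi_\lambda(1)=(2-73\lambda)/96$. It depends analytically on $\lambda$. If $\lambda\ge\frac2{73}$, then $S_\lambda>0$ on $[0,1)$. In that case $\xi_\lambda$ is positive, decreasing and singular at the center. On the other hand,
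\[
\xi_0(\rho)=1-\frac1{48}\int_\rho^1\frac{dr}{Pr^2}
\]
is singular at the center and has exactly one zero.

Write $(f,g)=R(\sin\vartheta,\cos\vartheta)$ for $\xi_\lambda$, with $\vartheta(\infty)=\frac\pi2$. Let $\vartheta^0$ be the corresponding angle for the solution regular at the center, with $\vartheta^0(0)=0$. Both angles cross $\pi\mathbb Z$ only upwards. The difference $\vartheta^0-\vartheta$ lies in $\pi\mathbb Z$ either for all $h$ or for none. Let $\Delta(\lambda)$ be its value at $h=1$. Letting $h\to0$ shows that $\Delta(0)\in(0,\pi)$ and $\Delta(\frac2{73})\in(-\pi,0)$.

A number $\lambda>0$ is an exponent exactly when $\Delta(\lambda)\in\pi\mathbb Z$. At such a point, the identity $(g\,\partial_\lambda f-f\,\partial_\lambda g)'=-2Ngf$ and \eqref{sign} give
\[
\partial_\lambda\Delta=-2R(1)^{-2}\int_0^\infty Ngf\,dh<0 .
\]
Hence there is exactly one positive exponent $\lambda_*$, and $\Delta(\lambda_*)=0$. The angle then runs from $0$ to $\frac\pi2$, so $\xi_*>0$. A Jordan chain would solve the $\lambda$-differentiated system with the boundary behavior of a mode, up to a logarithm. The same identity would give $\int Ngf\,dh=0$, contrary to \eqref{sign}.
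\end{proof}

\subsection{An identity on a complex loop}
Consider the loop
\[
\z=\frac{is-1}{is+1},\qquad s\in\R,
\]
which is the unit circle with $\z=1$ removed. On it, $dh=-\frac{iz}{5c}ds$. A dot will denote $\partial_s$. Since $\z^{-\mu/2}f$ is analytic in the unit disc, a mode continues along the loop and has the same order of vanishing at \emph{both} ends.

Let $\gamma$ be $1-w$ or $2-\z$. Fix a continuous branch of $\ms m=(c\gamma)^{1/2}$ and write $f=\ms mu$. We multiply the equations by $5i\,\ms m\bar u\,dh$ and integrate. In all cases below, $u=O(|s|^{-3/4})$ and $\dot u=O(|s|^{-7/4})$, so boundary terms vanish. We have $5i\,\ms m^2dh=z\gamma\,ds$ and
\begin{equation}\label{loop}
5i\int(-f''+f)\,\ms m\bar u\,dh=\int_\R\gamma\big[(1+s^2)(5-\z)|\dot u|^2+\Sigma|u|^2\big]ds,
\end{equation}
where
\[
\Sigma=z\Big(1-\frac{\ms m''}{\ms m}\Big)=z+\frac{p+1}4+\begin{cases}\frac78w-\frac98w^2,&\gamma=1-w,\\[2pt] -\frac58w+\frac38w^2+2\z-3q,&\gamma=2-\z.\end{cases}
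\]
We will show that the real part of the resulting integrand is positive, up to a total derivative. The spectral parameter is eliminated by
\begin{equation}\label{loss}
\Re\big(-E(a_1+ia_2)\big)\ge-a_2^2/a_1\qquad(a_1>0,\ |\Re\mu|\le1),
\end{equation}
which follows by minimizing over $\operatorname{Im}\mu$.

\subsection{Harmonics of degree at least two}
\begin{proposition}\label{high}
For $\ell\ge2$ there is no mode with $\Re\lambda\ge0$.
\end{proposition}
\begin{proof}
Here $k\ge10$. Suppose first that $\Re\lambda>2$, so that $f$ decays as $h\to\infty$. On the real axis,
\[
V_{11}-\varkappa^2q\ge0.42k+9w^2,\qquad V_{22}-\varkappa^2q\ge0.5k+6w^2,\qquad|V_{12}|\le17\varkappa w .
\]
So $V\ge\varkappa^2q=z(\varkappa c\z)^2$, and the form \eqref{pol} is nonnegative for $E=0$. The same holds for \eqref{tor}. Pairing with $\bar f$ gives $E\le0$, which is impossible for $\Re\mu>1$. From now on $|\Re\mu|\le1$.

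\emph{Step 1: the integrand.} Take $\gamma=1-w=4/(3+is)$ and put
\[
v=\frac{24}{9+s^2}\in(0,\tfrac83],\qquad\eta=\frac1{1+s^2}=\frac v{8(3-v)},\qquad\mc R[g]=\Re\big((1-\tfrac{is}3)g\big).
\]
Then $\Re(\gamma g)=\frac v2\mc R[g]$, and
\begin{gather*}
\mc R[w]=\tfrac73-v,\qquad\mc R[w^2]=\tfrac{11}3-4v+v^2,\qquad\mc R[\z]=\tfrac53-\tfrac83\eta,\\
\mc R[q]=\tfrac32-\tfrac13\eta-\tfrac83\eta^2,\qquad\mc R[z]=-\tfrac56-\tfrac53\eta,\qquad\mc R[p]=\tfrac{11}6-\tfrac{45}{2(9+4s^2)} .
\end{gather*}
By \eqref{loss}, $\mc R[Ez]\ge-L_1$ and $\mc R[Ezn]\ge-L_2$, where
\[
L_1=\frac{10\eta(1-\eta)}{3(1+2\eta)},\qquad L_2=\frac{5\eta(1-\eta)(19+8\eta)^2}{36(8+9\eta-8\eta^2)} .
\]
These satisfy
\[
L_1+\frac{45}{8(9+4s^2)}\le\frac38v,\qquad L_2\le\frac5{36}\eta(50-44\eta)\le L_1+\frac{44}9\eta-\frac{32}9\eta^2 .
\]
Indeed, the first two inequalities amount to $2187-1377s^2+45s^4+409s^6\ge0$ and $39+155\eta-556\eta^2+416\eta^3\ge0$. The third follows from $L_1\ge\eta(\frac{25}{12}-\frac52\eta)$.

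For \eqref{pol}, the terms containing $\dot u$ have real part $\ms a|\dot u|^2+2\ms c\Re\langle\ms Ju,\dot u\rangle$. Here $\ms J$ is a rotation by $\frac\pi2$, $\ms a=40-12v$ and $\ms c=\varkappa s(4\eta+v)$. One has $\ms c^2/\ms a\le\frac v2\cdot\frac74\varkappa^2$, which amounts to $189+33s^2-21s^4+7s^6\ge0$.

Let $u_\pm=(u_1\pm u_2)/\sqrt2$ and $r_\pm=\ms a\,s\,j_\pm(v)/(9+s^2)$, with polynomials $j_\pm$ to be chosen. Subtract $\partial_s(r_+|u_+|^2+r_-|u_-|^2)$ from the integrand and minimize over $\dot u$. The result is at least $\frac v2$ times
\begin{equation}\label{form}
\langle Wu,u\rangle+G[j_+]|u_+|^2+G[j_-]|u_-|^2-2\varkappa(\tfrac73-\tfrac34v)|j_+-j_-||u_+||u_-|,
\end{equation}
where
\begin{gather*}
G[j]=(\tfrac{10}3-\tfrac{11}2v+\tfrac32v^2)j+\tfrac1{24}(10-3v)(8-3v)(2v\partial_vj-j^2),\\
W_{11}=W_0+\tfrac34(k-4)-\tfrac74\varkappa^2,\qquad W_{22}=W_0+\tfrac73+v+(k-10)(\tfrac32-\eta)-\tfrac74\varkappa^2,\\
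W_{12}=\varkappa(\tfrac{122}3-18v-2\eta+\tfrac{16}3\eta^2),\qquad W_0=\tfrac{739}{24}-\tfrac{131}4v+\tfrac{63}8v^2-\tfrac53\eta .
\end{gather*}
It suffices to make \eqref{form} positive definite. With $d=v-2$, we will use
\begin{equation}\label{W0}
W_0+G[-1]=-\tfrac{15}8-d+6d^2-\tfrac53\eta,\qquad\eta\le\tfrac14+\tfrac38d+\tfrac98d^2 .
\end{equation}

\emph{Step 2: toroidal modes.} Here $\ms c=0$, and we take $j=-1$. Since $\mc R[2+q]>0$, the scalar version of \eqref{form} has coefficient at least
\[
W_0+G[-1]+\tfrac43+v-2\eta\ge\tfrac{13}{24}-\tfrac{11}8d+\tfrac{15}8d^2>0 .
\]

\emph{Step 3: poloidal modes with $\ell\ge3$.} Now $\varkappa^2\ge\frac38$. Take $j_\pm=-1$. If $x=\frac94-v\ge0$, then $\eta\le\frac38$, $W_{22}\ge W_{11}$ and $|W_{12}|\le\varkappa(\frac16+18x)$. The least eigenvalue of \eqref{form} is then at least
\[
\tfrac{137}4\varkappa^2-\tfrac{43}8-2x+6x^2-\varkappa(\tfrac16+18x)\ge\tfrac{83}4\varkappa^2-\tfrac{19}6\varkappa-\tfrac{133}{24}>0 .
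\]
If $v\ge\frac94$, then $W_0+G[-1]\ge-\frac52$, $W_{ii}\ge W_0+\frac k2-\frac74\varkappa^2$ and $|W_{12}|\le\frac{22}3\varkappa$. The least eigenvalue is at least $\frac{89}4\varkappa^2-\frac{22}3\varkappa-\frac52>0$.

\emph{Step 4: poloidal modes with $\ell=2$.} Now $\varkappa^2=\frac5{24}$. Take $j_+=-1$ and $j_-=\frac34v(v-1)-1$. Then \eqref{form} is at least $W_+|u_+|^2+W_-|u_-|^2-2O|u_+||u_-|$, where
\begin{gather*}
W_\pm=\tfrac12(W_{11}+W_{22})\pm W_{12}+G[j_\pm],\\
O=\tfrac12|v-\tfrac{13}6|+\tfrac34\varkappa(\tfrac73-\tfrac34v)v|v-1| .
\end{gather*}
The piecewise cubic $O$ is at most $1.11$, and at most $0.77$ for $v\ge1$. Minimizing the terms of $W_+$ which contain $\eta$ gives
\[
W_+\ge6(2.72-v)^2+0.45 .
\]
Moreover, $W_-\ge R-\Gamma$ with $\Gamma=0.754\eta+2.435\eta^2$ and
\[
R=8.615-28.785v+32.5v^2-\tfrac{735}{64}v^3-\tfrac{231}{128}v^4+\tfrac{27}{16}v^5-\tfrac{27}{128}v^6 .
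\]

Let $v\le2$. By convexity, $\Gamma\le0.171v$. Divide $R$ by $(v-\frac34)^2(v-2)^2$. The quotient exceeds $3$ on $[0,2]$, and the remainder gives
\[
W_-\ge1.136-2.722v+2.218v^2-0.515v^3 .
\]
This cubic exceeds $0.1$ on $[0,\frac54]$ and $0.19$ on $[\frac54,2]$. On these intervals $W_+$ exceeds $13.4$ and $3.5$, respectively. Hence $W_+W_->O^2$.

Let $0\le d\le\frac23$. Taylor expansion at $v=2$ gives $R\ge0.79+0.15d+4.6d^2+7.8d^3$. Also $\Gamma\le0.35+0.75d+1.1d^2+6.4d^3$. Indeed, $\Gamma$ has positive Taylor coefficients in $d$, the first three are below those displayed, and the bound holds at $d=\frac23$. Thus $W_-\ge0.35+2.5d^2$. By the Cauchy--Schwarz inequality,
\[
\sqrt{W_+W_-}\ge\sqrt{2.1}\,(0.72-d)+\sqrt{1.125}\,d>0.78>O .\qedhere
\]
\end{proof}

\subsection{Poloidal harmonics of degree one}
\begin{proposition}\label{dipole}
The poloidal modes with $\ell=1$ and $\Re\lambda\ge0$ are those generated by spatial translations, boosts and rotations of the target. They have no Jordan chains.
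\end{proposition}
\begin{proof}
For $F=(f_1,f_2/\sqrt3)$ and $\ms n=\diag(1,n)$, the system reads
\[
-F''+\ms KF'+(1+E\ms n)F+\frac1z\begin{pmatrix}9w^2&b+6w+2qw\\3w-\frac b3&V_0-\frac23q\end{pmatrix}F=0,\qquad\ms K=c\z\begin{pmatrix}0&-1\\\frac13&0\end{pmatrix}.
\]
Boosts and rotations give solutions for $E=0$, and translations give one for $E=-1$:
\[
F_{\rm bo}=\varrho c\,(-\z,1),\qquad F_{\rm ro}=\frac{\varrho}{\sqrt{1-\z}}(\z-2,\z),\qquad F_{\rm tr}=(1-w^2)(-b,1).
\]
In this proof let $G\cdot F=G_1F_1+3G_2F_2$ and $[G,F]=G\cdot(F'-\ms KF)-G'\cdot F$. For solutions with parameters $E_G$ and $E_F$ we have $[G,F]'=(E_F-E_G)\,G\cdot\ms nF$.

\emph{Step 1: special values of $\lambda$.} The indicial roots at $h=0$ are $2,4,-1,-3$. So for $E=0$ the regular solutions are spanned by $F_{\rm bo}$ and $F_{\rm ro}$. No combination of them decays, which excludes $\lambda=2$. They are pointwise independent and $[F_{\rm bo},F_{\rm ro}]=0$. By Jacobi's criterion, the form \eqref{pol} is nonnegative for $E=0$. As before, this excludes $\Re\lambda>2$.

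A Jordan chain over a mode $F_0$ gives a regular $F$ such that $\z^{-\mu/2}(F+F_0\log\cosh h)$ is analytic at $\z=0$. This $F$ solves the system with right side $-2\mu\ms nF_0$. For $\lambda=1$, the quantity $[F_{\rm tr},F]$ is constant. It vanishes at $h=0$ and tends to $-F_{\rm tr}\cdot F_{\rm tr}\ne0$ at infinity, a contradiction. For $\lambda=0$ and $i\in\{\rm bo,ro\}$, the function $[F_i,F]$ is single-valued near $\z=0$. So $F_i\cdot\ms nF_0\,dh$ has no residue there. But the matrix of residues of $F_i\cdot\ms nF_j\,dh$ is
\[
-\frac58\begin{pmatrix}49/20&5\\5&-8/5\end{pmatrix},
\]
which is invertible.

\emph{Step 2: removal of the symmetry modes.} It remains to show that a mode with $|\Re\mu|\le1$ and $E\ne0$ is a multiple of $F_{\rm tr}$. Put
\[
I_i=\int_0^hF_i\cdot\ms nF=E^{-1}[F_i,F],\qquad\varpi=\frac{3\varrho(4-\z)}{5c},\qquad r=\frac{5-2\z}{4-\z},\qquad e=\frac{3\z}{4-\z},
\]
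and define
\[
\tilde F=F-\frac{c\sqrt{1-\z}}{b(2-\z)\varrho}\,I_{\rm ro}\,(-b,1),\qquad I=I_{\rm bo}-\frac{2(3-\z)}{\sqrt{5(5-\z)}}\,I_{\rm ro} .
\]
The vector multiplying $I_{\rm ro}$ in $\tilde F$ is $F_{\rm tr}/\int_0^hF_{\rm ro}\cdot\ms nF_{\rm tr}$. Hence $\tilde F=0$ only if $F$ is a multiple of $F_{\rm tr}$. Differentiation gives
\begin{gather*}
I'=\varpi(\tilde F_1+nr\tilde F_2),\qquad EI=\varpi^2\Big(\frac{\tilde F_1}\varpi\Big)'+(\varpi r)^2\Big(\frac{\tilde F_2}{\varpi r}\Big)'+\varpi c(\z-qw)\tilde F_2,\\
-\tilde F_2''+(1+En+U_2/z)\tilde F_2+\beta_2(\tilde F_1+nr\tilde F_2)=0,
\end{gather*}
with $U_2$ and $\beta_2$ as below. Let $g_1=I/\varpi$, $g_2=\tilde F_2$, and $D_\pm=\partial_h\pm\varpi'/\varpi$, where $\varpi'/\varpi=c(1+4w+p-2e)$. Eliminating $\tilde F_1$ yields
\begin{equation}\label{reduced}
\begin{aligned}
-g_1''+(1+E+U_1/z)g_1+D_-(\beta_1g_2)-c\beta_0g_2&=0,\\
-g_2''+(1+En+U_2/z)g_2+\beta_2D_+g_1&=0,
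\end{aligned}
\end{equation}
where
\begin{gather*}
U_1=\tfrac{17}2+5w+3w^2+3e+\tfrac12e^2,\qquad U_2=8+4w+\tfrac34\z(1-\z),\\
\beta_0=\z(1-\z)\Big(\frac14+\frac{3\z^2}{2(2-\z)(4-\z)^2}\Big),\qquad\beta_1=\frac{qr}3,\qquad\beta_2=-\frac{24\z(4-\z)}{5(2-\z)(5-\z)} .
\end{gather*}
The function $\z^{-\mu/2}g$ is analytic in the unit disc, and $g=O(h)$ at the center. If $g=0$, then $\tilde F=0$.

\emph{Step 3: the loop identity.} Take $\gamma=2-\z$ and $g=\ms mu$. Put
\[
x=\Re\z,\qquad a=\Re\big(\gamma(5-\z)\big)=9-7x+2x^2,\qquad Z=|zc|^2=\tfrac5{16}|1-\z||5-\z| .
\]
We have $zD_+(\ms mu)=\ms m(5ic\,\dot u+zc\,\beta_3u)$ with $\gamma\beta_3=2-\z^2+4e-\frac32p$. Apply \eqref{loop} to three times the first equation in \eqref{reduced} and to the second. Move $D_-$ onto the test function, and add $\partial_s(6s|u_2|^2)$. Minimizing the real part over $\dot u$ bounds the integrand below by
\begin{equation}\label{form1}
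3M_1|u_1|^2+M_2|u_2|^2-M_0|u_1||u_2| .
\end{equation}
Here, with $\Pi=3|\gamma\beta_1|+|\gamma\beta_2|$,
\begin{gather*}
M_1=\Re\gamma(U_1+\Sigma+Ez),\qquad M_0=\sqrt Z\,(\Pi|\beta_3|+3|\gamma\beta_0|),\\
M_2=\Re\gamma(U_2+\Sigma+Ezn)+6-\frac{18(1+x)}a-\frac{Z\Pi^2}{3a} .
\end{gather*}

\emph{Step 4: the coefficients.} Direct calculation and \eqref{loss} give
\begin{gather*}
\Re\gamma(U_2+\Sigma)=\tfrac{47}4-\tfrac52x+2x^2+\tfrac34\Re(w-p),\\
\Re\gamma(U_1-U_2)=-\tfrac54+\tfrac{11}4x+\tfrac92x^2-3x^3+6\Re w-\Re(e^2),\\
\Re\gamma Ez\ge-\tfrac5{12}(1+x),\qquad\Re\gamma Ezn\ge-\frac{5(1+x)(7-4x+x^2)^2}{6(17+6x-2x^2)}\ge x-\frac52 .
\end{gather*}
The last step amounts to $10+23x+64x^2-98x^3+35x^4-5x^5\ge0$ on $[-1,1]$. On the unit circle, $|w-p|\le\frac12$, $\Re w\ge-\frac15+\frac6{25}x$, and $\Re(e^2)\le(\Re e)^2\le\frac19(4x-1)^2$. Hence
\[
M_1\ge8.39+2.16x+4.72x^2-3x^3\ge8+2x^2 .
\]

The identity $|j-\z|^2=j^2+1-2jx$ gives
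\begin{gather*}
|r|\le\tfrac75,\qquad|\gamma||5-\z|\le\tfrac{23}2-7x,\qquad|\gamma\beta_2|\le4,\qquad|1-\z|\le\tfrac23|\gamma|,\\
|\gamma\beta_0|\le0.81|1-\z|,\qquad Z\le\tfrac5{64}(29-21x)\le0.26a,\qquad Z\le0.49|\gamma|^2 .
\end{gather*}
In particular, $\Pi\le8.025-2.45x$. Next, $18(1+x)\le(2.2+4x+2.8x^2)a$, because the difference is $(1-x)(1.8+4.4x+6x^2-5.6x^3)$. These bounds yield
\[
M_2\ge7-2x-1.4x^2 .
\]

Finally, $\gamma\beta_3=2+1.8\z-0.49\z^2+\dots$, where the omitted coefficients are positive and sum to $0.19$. So $|\gamma\beta_3|\le3.27+0.88x$, and
\[
M_0\le0.7(8.025-2.45x)(3.27+0.88x)+1.134(5-4x)\le24.1-5.2x .
\]
Altogether,
\[
12M_1M_2-M_0^2\ge91.19+58.64x+6.56x^2-48x^3-33.6x^4>0
\]
on $[-1,1]$. Thus \eqref{form1} is positive definite, and $g=0$.
\end{proof}

This completes the proof of Theorem \ref{modes}.

\subsection{The linearized flow}
We identify a mode $\varphi$ with the pair $(\varphi,(\lambda+\Lambda)\varphi)$. The modes of Theorem \ref{modes} extend smoothly across $\rho=1$.

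\begin{proposition}\label{linear}
Let $\mb P$ be the Riesz projection of $\mb L$ for $\{\Re\lambda\ge0\}$. It maps $\mc H^{m-2}$ boundedly into $\mc H^{m+1}$. Restriction to $\B$ maps $\rg\mb P$ isomorphically onto the $36$-dimensional span of the modes in Theorem \ref{modes}. If $\mb v$ equals a mode on $\B$, then $\mb P\mb v=\mb v$ on $\B$. For some $\omega\in(0,\frac12)$,
\[
\|\mb S(\tau)(1-\mb P)\mb v\|_j\lesssim e^{-2\omega\tau}\|\mb v\|_j,\qquad m-2\le j\le m+1 .
\]
For $A\ne0$, the component of $\chi_0(0,A\Phi)$ in the eigenspace of $\lambda_*$ is nonzero.
\end{proposition}
\begin{proof}
By Proposition \ref{energy} and \cite[Theorem V.3.1]{EN00}, $\mb P$ has finite rank and the decay estimate holds. By density, $\rg\mb P$ does not depend on $j$.

Suppose that restriction is not injective on $\rg\mb P$. Its kernel is invariant, so some eigenfunction $\mb v$ vanishes on $\B$. Each harmonic component of $\mb v$ is analytic at $\rho=1$. On $1<\rho<R_1$ it solves a regular ordinary differential equation, since $\mc A(d\rho)$ is invertible there. So $\mb v=0$ on $\B_{R_1}$. Then $\lambda+K$ is an eigenvalue of $\mb L+K\chi_1$. This operator does not depend on $K$ and generates a semigroup, so this is impossible for large $K$.

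By Theorem \ref{modes}, the restrictions lie in the span of the modes. Conversely, let $\mb v$ equal a mode on $\B$. By uniqueness in the cone, $\mb S(\tau)\mb v=e^{\lambda\tau}\mb v$ on $\B$. On $\B$, the function $e^{\lambda\tau}\mb v-\mb S(\tau)\mb P\mb v$ therefore decays. It is an exponential polynomial with exponents in $\{\Re\lambda\ge0\}$, so it vanishes.

If the last claim failed, $\chi_0(0,A\Phi)$ would lie in the range of $\lambda_*-\mb L$. Then \eqref{twisteq} with $\lambda=\lambda_*$ and the additional source $P\rho^2(3+b^2)$ would have a regular solution. Integrating against $p^{\lambda_*-1}\xi_*\,d\rho$ contradicts $\xi_*>0$.
\end{proof}

\section{Existence of strong solutions}\label{sec:nonlin}
\subsection{Existence of modified solutions}
We write $\|\mb v\|_{j,\nu}=\sup_\tau e^{\nu\tau}\|\mb v(\tau)\|_j$, with the supremum taken over the time interval under consideration.

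\begin{lemma}\label{stable}
Assume the hypotheses of Proposition \ref{energy}, and let $-1\le\nu\le\omega$. If $\mb P\mb v(0)=0$ and $\partial_\tau\mb v=\mb L\mb v+(1-\mb P)(\mb Q(\mb u)\mb v+\mb g)$, then
\[
\|\mb v\|_{j,\nu}\lesssim\|\mb v(0)\|_j+\|\mb g\|_{j,\nu},\qquad j\in\{m-1,m\}.
\]
\end{lemma}
\begin{proof}
We may work on a finite interval. Duhamel's formula in $\mc H^{j-1}$ and Proposition \ref{linear} give $\|\mb v\|_{j-1,\nu}\lesssim\|\mb v(0)\|_j+\delta\|\mb v\|_{j,\nu}+\|\mb g\|_{j,\nu}$. Since $\|\mb P\mb Q(\mb u)\mb v\|_j\lesssim\delta\|\mb v\|_j$, Proposition \ref{energy} gives the same bound for $\|\mb v\|_{j,\nu}$. The term with $\delta$ is absorbed.
\end{proof}

Let $\mc X_\delta$ be the set of $\mb u$ on $[0,\infty)$ with $\|\mb u\|_{m,\omega}\le\delta$ and $\|\partial_\tau\mb u\|_{m-1,0}\le\delta$. By weak compactness, it is complete for the distance given by $\|\cdot\|_{m-1,\omega}$.

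\begin{proposition}\label{LP}
Let $M$ be large and $\delta$ small. Suppose that $\|\mb u_0\|_m+\eps^2\le\delta/M$ and $|\Theta|+|T-1|\le\delta$. Then \eqref{ivp} has a solution $\mb u\in\mc X_\delta$ with $(1-\mb P)\mb u(0)=(1-\mb P)\mb u_0$. Moreover, $\|\mb P\mb u(0)\|_m\lesssim\delta^2+\eps^2$, and $\mb P\mb u(0)$ depends continuously on $\Theta$, $T$ and $\mb u_0\in\mc H^{m-1}$.
\end{proposition}
\begin{proof}
Given $\mb u\in\mc X_\delta$, let $\mb v$ solve the equation of Lemma \ref{stable} with $\mb g=\mb Q(\mb u)\mb P\mb u+\mb F(\mb u)$ and $\mb v(0)=(1-\mb P)\mb u_0$. Define
\[
\mb K(\mb u)(\tau)=\mb v(\tau)-\int_\tau^\infty e^{(\tau-s)\mb L}\mb P\big(\mb Q(\mb u)\mb u+\mb F(\mb u)\big)(s)\,ds .
\]
On $\rg\mb P$ the operator $\mb L$ is diagonalizable with nonnegative eigenvalues, so the exponential is bounded. Lemma \ref{stable} and \eqref{moser} give $\|\mb K(\mb u)\|_{m,\omega}\lesssim\delta/M+\delta^2$. The equation gives the same bound for $\|\partial_\tau\mb K(\mb u)\|_{m-1,0}$. So $\mb K$ preserves $\mc X_\delta$.

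For two inputs, $\mb v-\mb v'$ solves the equation of Lemma \ref{stable} with source $(\mb Q(\mb u)-\mb Q(\mb u'))\mb v'+\mb g-\mb g'$. Using $j=m-1$, we get
\[
\|\mb K(\mb u)-\mb K(\mb u')\|_{m-1,\omega}\lesssim\delta\|\mb u-\mb u'\|_{m-1,\omega}.
\]
Hence $\mb K$ has a fixed point, and it solves \eqref{ivp}. The same estimate gives continuity in the parameters. The bound for $\mb P\mb u(0)$ follows from the integral.
\end{proof}

\subsection{Variation of the parameters}
Let $\ms p=(A,T-1,X,\Theta)$, and let $(\phi_0,\phi_1)$ denote the right side of \eqref{data}. The corresponding data for \eqref{ivp} are
\[
\mb u_0(\ms p)=\chi_0\Big[\big(\phi_0(X+Ty),\,T\phi_1(X+Ty)\big)-\mb\Phi_\Theta\Big].
\]
In $\mc H^m$ we have $\mb u_0(\ms p)=\mb D\ms p+O(|\ms p|^2+\|\mb f\|)$, with $\mb D$ linear. On $\B$, the operator $\mb D$ sends $(T-1,X)$ to the modes for $1$, $\Theta$ to the modes for $0$, and $A$ to $(0,A\Phi)$. By Proposition \ref{linear}, $\mb P\mb D$ is block triangular and is an isomorphism onto $\rg\mb P$.

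\begin{lemma}\label{brouwer}
If $\|\mb f\|+\eps^2$ is small, there is a $\ms p$ such that \eqref{ivp} has a global solution with $\mb u(0)=\mb u_0(\ms p)$ and $|\ms p|+\|\mb u\|_{m,\omega}\lesssim\|\mb f\|+\eps^2$.
\end{lemma}
\begin{proof}
Put $\delta=M^3(\|\mb f\|+\eps^2)$ and let $|\ms p|\le\delta/M^2$. Proposition \ref{LP} applies to $\mb u_0(\ms p)$. We need $\mb P\mb u(0)=\mb P\mb u_0(\ms p)$, that is,
\[
\ms p=(\mb P\mb D)^{-1}\mb P\big(\mb u(0)-\mb u_0(\ms p)+\mb D\ms p\big).
\]
The right side is continuous in $\ms p$ and of size $O(\delta/M^3+\delta^2)$. For $M$ large and then $\delta$ small, Brouwer's theorem gives a solution.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa>0$ be small and $\delta_0\le\delta_1=\kappa^2$. For any triple as in the theorem, let $\mb u$ solve \eqref{ivp} with $\Theta=0$ and data $\mb u_0$. As long as $\|\mb u\|_m\le\kappa$, Lemma \ref{stable} with $\nu=0$ gives $\|(1-\mb P)\mb u\|_m\lesssim\kappa^2$. Restriction to $\B$ is injective on $\rg\mb P$. Therefore
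\[
\|\mb u(\tau)\|_m\le C_1\big(\|\mb u(\tau)\|_{L^\infty(\B)}+\kappa^2\big)
\]
with $C_1$ independent of $\kappa$. Set $\delta_*=\kappa/(4C_1)$. By uniqueness in the cone, $\bphi=\mb\Phi+\mb u$ on $\B$. A continuity argument leaves two possibilities. Either the distance in \eqref{trapped} reaches $\delta_*$ at a finite $\tau$, or \eqref{trapped} holds and $\mb u$ is global with $\|\mb u\|_{m,0}\le\kappa$. For small $\delta_0$, Lemma \ref{brouwer} provides a triple of the second kind, together with \eqref{decay}. Its solution is $C^2$ by Sobolev embedding.

It remains to prove uniqueness and Lipschitz dependence. Let $\mb u,\mb u'$ be global solutions of the second kind, with parameters $(\mb f,\eps,\ms p)$ and $(\mb f',\eps',\ms p')$, both with $\Theta=0$. By \eqref{moser}, their difference $\mb d$ satisfies
\[
\partial_\tau\mb d=\mb L\mb d+\mb Q(\mb u)\mb d+\mb g,\qquad\|\mb g\|_{m-1}\lesssim\kappa\|\mb d\|_{m-1}+\Delta,\qquad\Delta=|(\eps T)^2-(\eps'T')^2| .
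\]
Let $\nu=-\lambda_*/2$, and let $\mb P_+$ be the Riesz projection for $\{\lambda_*,1\}$. Since $\mb d$ is bounded, we may integrate the equation for $\mb P_+\mb d$ from infinity. This gives
\[
\|\mb P_+\mb d\|_{m-1,\nu}\lesssim\kappa\|\mb d\|_{m-1,\nu}+\Delta .
\]
We integrate the component in $\ker\mb L$ from $\tau=0$, and apply Lemma \ref{stable} to $(1-\mb P)\mb d$. The result is $\|\mb d\|_{m-1,\nu}\lesssim\|\mb d(0)\|_{m-1}+\Delta$. Hence
\[
\|\mb P_+\mb d(0)\|_{m-1}\lesssim\kappa\|\mb d(0)\|_{m-1}+\Delta .
\]
In $\mc H^{m-1}$ we have $\mb d(0)=\mb D(\ms p-\ms p')+O(\kappa|\ms p-\ms p'|+\|\mb f-\mb f'\|)$. Also $\Delta\lesssim|\eps-\eps'|+\kappa|\ms p-\ms p'|$. Since $\mb P_+\mb D$ is injective on $\{\Theta=0\}$, we conclude for small $\kappa$ that
\[
|\ms p-\ms p'|\lesssim\|\mb f-\mb f'\|+|\eps-\eps'| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $R\in O(5)$, the symmetry $\phi\mapsto R\phi(t,R^{-1}x)$ fixes $\Phi$ and preserves \eqref{trapped}. It replaces $(A,T,X)$ by $(RAR^{-1},T,RX)$. If $\mb f$ is $G$-equivariant, uniqueness in Theorem \ref{main} shows that $A(\mb f,\eps)$ commutes with $G$. This proves the first claim. Taking $G=O(5)$ gives $A(0,\eps)=0$. If a small $A_0\ne0$ commutes with $G$, then $\mb f=(0,A_0\Phi)$ is $G$-equivariant and $A(\mb f,\eps)=-A_0$.
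\end{proof}

\end{document}
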